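\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\Lambda}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Sharp maximum principle and decay for the Muskat problem\\ with arbitrary viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two incompressible fluids of arbitrary viscosities in a porous medium, in any dimension, with the denser fluid below. The height of the interface is shown to be nonincreasing for every weak solution of finite energy that obeys the Rayleigh--Taylor sign condition. The interface need not be regular, nor a graph. These solutions decay at the rate of the linearized equation, and in the whole space we find the exact constant. The sign condition cannot be removed: if the viscosities are positive and different, there are analytic graphs of arbitrarily small slope whose height grows.
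\end{abstract}

\section{Introduction}

Two immiscible incompressible fluids that fill a porous medium move according to Darcy's law,
$$
\frac{\mu}{\kappa}\,v=-\nabla p-\mathrm{g}\rho\,\e .
$$
Here $v$ is the velocity, $p$ the pressure, $\kappa$ the permeability, $\mathrm g$ the gravity and $\e$ the upward unit vector. The viscosity and density are $\mu_1,\rho_1$ in the upper fluid and $\mu_2,\rho_2$ in the lower one, with $\rho_2>\rho_1$. Finding the motion of the interface is the Muskat problem \cite{Mu}. In the plane the same equations govern a Hele--Shaw cell \cite{ST}. We neglect surface tension and choose the unit of time so that $\kappa\mathrm g(\rho_2-\rho_1)=\mu_1+\mu_2$. The only remaining parameter is the Atwood number
$$
A=\frac{\mu_2-\mu_1}{\mu_2+\mu_1}\in[-1,1],
$$
and $A=\pm1$ is the one-phase problem. The horizontal variable $x$ ranges over $\Omega=\R^d$ or $\Omega=\T^d=(\R/2\pi\mathbb Z)^d$, and $y$ is the vertical one.

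The problem is locally well-posed when the normal derivative of the pressure has a positive jump across the interface; see \cite{Am,CCG,Ma,NP}. This is the Rayleigh--Taylor condition. For a graph $y=f(x,t)$ it reads
\begin{equation}\label{RT}
1+A\,\partial_tf>0 .
\end{equation}
It can break down in finite time, even for $A=0$ \cite{CCFGL}.

For $A=0$ and $d=1,2$, C\'ordoba and Gancedo \cite{CG} proved that smooth graph solutions satisfy
\begin{equation}\label{MP}
\|f\|_{L^\infty}(t)\le\|f_0\|_{L^\infty},
\end{equation}
by evaluating the contour equation at the highest point. They also obtained exponential decay on the torus, at a rate depending on $\|f_0\|_{L^\infty}$, and the decay $t^{-d}$ in the whole space for integrable data of one sign. The bound \eqref{MP} passes to the Lipschitz solutions constructed in \cite{CCGS,CCGRS}. For one fluid, maximum principles and monotone integrals are studied in \cite{AMS,Al,DGN}, and Nguyen \cite{Ng} proves exponential decay at a rate depending on the slope.

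Less is known when $0<|A|<1$, since the contour equation is then implicit. Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite{GGPS} prove an $L^2$ maximum principle, and list the lack of an $L^\infty$ one among the difficulties of this case. The optimal decay rates in \cite{PS} (for $A=0$) and in \cite{GGPS} require a restriction on the size of the data. On the circle, Matioc \cite{Ma} obtains the decay $e^{-\omega t}$, for each $\omega<1$, for data that are small in $H^2$.

The benchmark for these estimates is the linearization at the flat interface,
$$
f_t=-\la f,\qquad \la=(-\Delta_x)^{1/2}.
$$
Its solution is $P_t*f_0$, where
$$
P_h(x)=\frac{c_d\,h}{(|x|^2+h^2)^{(d+1)/2}},\qquad c_d=\Gamma\Big(\frac{d+1}2\Big)\pi^{-(d+1)/2}.
$$
We show that the nonlinear problem meets this benchmark for all $A\in[-1,1]$ and $d\ge1$, as long as \eqref{RT} holds with ``$\ge$'' in the sense of distributions. No bound on the size or the slope is needed, and no regularity. The interface need not be a graph, but we describe the results here for graphs. In section 3 we prove
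$$
\|f\|_{L^q}(t)\le\|f_0\|_{L^q},\qquad 1\le q\le\infty .
$$
In section 4 we prove, with $C$ depending only on $d$,
\begin{align*}
\|f\|_{L^\infty}(t)&\le C\|f_0\|_{L^\infty}\,e^{C\|f_0\|_{L^\infty}-t}&&\text{on $\T^d$, for data of mean zero},\\
\|f\|_{L^\infty}(t)&\le C\|f_0\|_{L^q}\,t^{-d/q}&&\text{on $\R^d$, for } t\ge C\|f_0\|_{L^\infty}.
\end{align*}
For global solutions with $f_0\in L^1\cap L^\infty(\R^d)$ we find the exact law
$$
\lim_{t\to\infty}t^d\,\|f\|_{L^\infty}(t)=c_d\,\Big|\int_{\R^d}f_0\,dx\Big| .
$$
In section 5 we show that the sign condition cannot be dropped. As a result, \eqref{MP} holds for all smooth periodic graph solutions \emph{if and only if} $A\in\{-1,0,1\}$.

The positive results rest on an exact formula, derived in section 2, for the flux of dense fluid through a horizontal plane. We pass from level sets to pointwise bounds in the spirit of De Giorgi (compare \cite{CV}), with a moving barrier in place of the usual iteration. In the whole space we also use harmonic test functions, as Richardson \cite{Ri} did for one fluid. Our estimates apply on any time interval on which the sign condition holds. We do not address the existence of such solutions beyond the works cited.

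\section{Writing the Rayleigh--Taylor condition in terms of a measure}

Let $\chi$ be the indicator function of the dense fluid. After absorbing $\rho_1$ in the pressure and rescaling, the system is
\begin{equation}\label{sys}
\chi_t+\di(\chi v)=0,\qquad \mu v=-\nabla p-\chi\e,\qquad \di v=0,
\end{equation}
where $\mu=\mu_1+A\chi$, $\mu_1=(1-A)/2$ and $\mu_2=(1+A)/2$. We write $X=(x,y)$ and $v=(v_x,v_y)$ for the horizontal and vertical components. Set
$$
\theta=\chi-\one_{\{y<0\}},\qquad \cE(t)=\int y\,\theta\,dX=\int|y||\theta|\,dX .
$$

A \emph{weak solution} on $[0,T)$, $T\le\infty$, is a distributional solution of \eqref{sys} such that $\chi\in C([0,T);L^1_{loc})$ takes the values $0$ and $1$, $\cE\in L^\infty_{loc}([0,T))$, and $v\in L^2_{loc}([0,T);L^2(\Omega\times\R))$. If $A=\pm1$, Darcy's law does not determine $v$ in the inviscid phase, and any divergence-free extension in this class will do. For a Lipschitz graph one is obtained by reflection. We call the solution \emph{stable} if, for almost every $t$,
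\begin{equation}\label{sigma}
\sigma:=\Delta p=-\partial_y\chi-A\di(\chi v)\ \ge 0 .
\end{equation}
Then $\sigma$ is a Radon measure on $\Omega\times\R$.

For a smooth graph, $\sigma=(1+A\partial_tf)\,\delta(y-f)$. Thus the $H^s$ solutions of \cite{NP}, $s>1+d/2$, are stable weak solutions. If $A=0$, every graph is stable, however rough. If $A=\pm1$, every smooth graph is stable \cite{AMS,NP}. Indeed, for $A=1$ we may take $p=0$ above the graph, and $p$ is harmonic and positive below it, so $p$ is subharmonic. The case $A=-1$ follows from the reflection
\begin{equation}\label{refl}
(y,\chi,A)\mapsto(-y,1-\chi,-A),
\end{equation}
which preserves \eqref{sys} and \eqref{sigma}.

The flux through the level $y=k$ is measured by
$$
D(k,t)=-\int_\Omega\theta\,v_y\,(x,k,t)\,dx,
$$
and for $k>0$ we put
$$
a(k,t)=\int_\Omega\chi(x,k,t)\,dx,\qquad E(k,t)=\int_k^\infty a(y,t)\,dy,\qquad S(k,t)=\sigma(\{y>k\}).
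$$
We denote by $\zeta_R$ a standard cutoff at scale $R$. Test the transport equation and \eqref{sigma} with $\phi(y)\zeta_R$, where $\phi'\in C_c^\infty(0,\infty)$ and $\phi(0)=0$. On the support of $\phi$ we have $\chi\in L^1\cap L^2$, so the terms with $\nabla\zeta_R$ vanish as $R\to\infty$. For a stable solution we obtain, for almost every $k>0$,
\begin{align}
E(k,s)-E(k,t)&=\int_s^tD(k,t')\,dt'&&(0\le s<t<T),\label{trans}\\
S(k,t)&=a(k,t)-A\,D(k,t)&&(\text{almost every }t).\label{S}
\end{align}

\begin{lemma}\label{flux}
For a stable weak solution, and almost every $t$ and $k\in\R$,
\begin{equation}\label{D}
D(k)=\int\!\!\int_{\R^d}P_{|y-k|}(x-x')\,\big|\chi(x',k)-\one_{\{k<y\}}\big|\,dx'\,d\sigma(x,y)\ \ge0 .
\end{equation}
\end{lemma}
Proof: Fix $t$. The field $F=\mu v+\theta\e$ is a gradient, and $\sigma=\delta(y)-\di F$. Thus
\begin{equation}\label{test}
\int\Psi\,d\sigma=\int\Psi(x,0)\,dx+\int F\cdot\nabla\Psi\,dX
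\end{equation}
for test functions $\Psi$. Up to \eqref{rep} we work on $\R^{d+1}$, extending everything periodically if $\Omega=\T^d$. In both cases $|F|\langle X\rangle^{-d-1}\in L^1(\R^{d+1})$, where $\langle X\rangle=(1+|X|^2)^{1/2}$. Applying \eqref{test} to $\zeta_R\langle y\rangle\langle X\rangle^{-d-1}$ and using Fatou's lemma, we see that $\langle y\rangle\langle X\rangle^{-d-1}\in L^1(\sigma)$. By dominated convergence, \eqref{test} then holds for every smooth $\Psi$ with
$$
|\Psi|\le C\langle y\rangle\langle X\rangle^{-d-1},\qquad|\nabla\Psi|\le C\langle X\rangle^{-d-1}.
$$

Let $G$ be the fundamental solution of $\Delta$ in $\R^{d+1}$, so that $\partial_yG=\frac12\sgn(y)P_{|y|}(x)$. For $\varphi\in C_c^\infty$ put $U=G*\varphi$. Then $\Psi=\partial_yU$ satisfies the above bounds. The field $\nabla\Psi-\varphi\e$ is the pointwise limit of the compactly supported divergence-free fields
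$$
\big(\partial_y(\zeta_R\nabla_xU),\,-\di_x(\zeta_R\nabla_xU)\big),
$$
which are bounded by $C\langle X\rangle^{-d-1}$. Since $F$ is a gradient, $\int F\cdot\nabla\Psi=\int F_y\,\varphi$. Also $\int\Psi(x,0)\,dx=-\frac12\int\sgn(y)\varphi$. As $\varphi$ is arbitrary, \eqref{test} and Fubini's theorem give, for almost every $(x',k)$,
\begin{equation}\label{rep}
(2\mu v_y+2\chi-1)(x',k)=\int_{\R^{d+1}}\sgn(y-k)\,P_{|y-k|}(x-x')\,d\sigma(x,y).
\end{equation}

Let $k>0$. Integrate \eqref{rep} over $B=\{x'\in\Omega:\chi(x',k)=1\}$, which has finite measure $a(k)$. With $\sigma$ regarded again as a measure on $\Omega\times\R$, this gives
$$
a(k)-2\mu_2D(k)=\int_{y>k}P_{y-k}*\one_B\,d\sigma-\int_{y<k}P_{k-y}*\one_B\,d\sigma .
$$
By \eqref{S} the left side is $S(k)-(2\mu_2-A)D(k)=S(k)-D(k)$. Since $\int P_h=1$, this is \eqref{D}. For $k<0$ use \eqref{refl}.\qed

\section{Stable case (maximum principle)}

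Let $M_+(t)=\inf\{k>0:E(k,t)=0\}$ be the height of the dense fluid, and let $M_-(t)$ be the depth of the light fluid, defined through \eqref{refl}. Put
$$
M=\max(M_+,M_-),\qquad N_q=\Big(q\int|y|^{q-1}|\theta|\,dX\Big)^{1/q},\quad 1\le q<\infty .
$$
For a graph, $M=\|f\|_{L^\infty}$ and $N_q=\|f\|_{L^q}$. These quantities may be infinite.

\begin{thm}\label{max}
Let $d\ge1$ and $A\in[-1,1]$, and consider a stable weak solution. For every $k\ge0$, the volume of dense fluid above $y=k$ and the volume of light fluid below $y=-k$ are nonincreasing in time. Hence so are $M_+$, $M_-$ and every $N_q$. In particular, if the interface is a graph,
$$
\|f\|_{L^q}(t)\le\|f_0\|_{L^q},\qquad1\le q\le\infty .
$$
\end{thm}
Proof: By \eqref{trans} and Lemma \ref{flux}, $E(k,t)\le E(k,s)$ for $s<t$ and almost every $k>0$. This extends to all $k>0$ by continuity, and to $k=0$ by monotone convergence. The claim for $M_+$ follows. The contribution of $\{y>0\}$ to $N_q^q$ is $E(0,t)$ if $q=1$, and $q(q-1)\int_0^\infty k^{q-2}E(k,t)\,dk$ if $q>1$, so it is nonincreasing. The light fluid is treated by \eqref{refl}.\qed

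\section{Stable case (decay of the height)}

Throughout this section the solution is stable and $M_0:=M(0)<\infty$. Unless otherwise stated, $c,C>0$ depend only on $d$. The first lemma says that a small volume of dense fluid above a given level is absorbed in finite time.

\begin{lemma}\label{height}
Let $k_0,\ell,L>0$ and $M_+(t_0)\le k_0+L$. If $\Omega=\T^d$, assume also that $E(k_0,t_0)\le c\,\ell$. Then
$$
M_+(t)\le k_0+\ell\qquad\text{whenever}\qquad t-t_0\ge C\Big(L+\big(E(k_0,t_0)/\ell\big)^{1/d}\Big).
$$
\end{lemma}
Proof: \emph{Step 1.} If $B\subset\Omega$ has finite measure $|B|\le|\Omega|/2$, then
\begin{equation}\label{poisson}
P_h*\one_{\Omega\setminus B}\ge\frac{c\,h}{h+|B|^{1/d}} .
\end{equation}
To see this at a point $x$, take the cube centered at $x$ with side $r=\max(h,(2|B|)^{1/d})$. If $\Omega=\T^d$ and $r>2\pi$, enlarge $r$ to the next multiple of $2\pi$. At least half of the cube lies outside $B$, and $P_h(x-\cdot)\ge ch\,r^{-d-1}$ on it.

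\emph{Step 2.} Let $0<h<k$, $\tau>0$ and $E(k-h,t)\le\beta$, with $8\beta/h\le|\Omega|$. We claim that
\begin{equation}\label{three}
E(k,t+\tau)\le E(k+h,t)+C\,\frac{h+(\beta/h)^{1/d}}{\tau}\,\beta .
\end{equation}
Let $t'>t$. By Theorem \ref{max} and Chebyshev's inequality, $a(k',t')\le4\beta/h$ on a set of levels $k'\in(k-h,k-h/2)$ of measure at least $h/4$. At these levels keep only the part $y>k$ of \eqref{D}, and apply \eqref{poisson}. Averaging in $k'$,
$$
hS(k,t')\le C\,\frac{h+(\beta/h)^{1/d}}{h}\int_{k-h}^kD(k',t')\,dk' .
$$
By \eqref{S}, and since $S$ is nonincreasing in $k$,
$$
E(k,t')-E(k+h,t')=\int_k^{k+h}(S+AD)\,dk'\le hS(k,t')+\int_k^{k+h}D\,dk' .
$$
The left side is at least $E(k,t+\tau)-E(k+h,t)$ for $t'\in(t,t+\tau)$. Integrate over this interval. By \eqref{trans}, $\int_t^{t+\tau}D(k',t')\,dt'\le\beta$ for almost every $k'>k-h$, and \eqref{three} follows.

\emph{Step 3.} We prove the lemma for $L=4\ell$. We may assume $\gamma:=E(k_0,t_0)\ell^{-d-1}>0$. Put $u=c_0/(1+\gamma^{1/d})$, with $c_0=c_0(d)$ small. Let $Y(t)$ equal $k_0+5\ell$ until the time $t_0+\ell/(4u)$, and then decrease with speed $u$ until it reaches $k_0+\ell$, at a time $t_1$. Then
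$$
t_1-t_0\le C\big(\ell+(E(k_0,t_0)/\ell)^{1/d}\big).
$$
For $0<s\le\ell$ define
$$
r(z)=\sqrt{z^2+s^2},\qquad\phi(z)=r(z)-z,\qquad b(k,t)=\gamma\,\phi(k-Y(t))^{d+1}.
$$
We show that $E\le b$ for $k\ge k_0$ and $t_0\le t\le t_1$. Taking $k=k_0+\ell$ and $t=t_1$, and letting $s\to0$, then gives $M_+(t_1)\le k_0+\ell$.

Write $z=k-Y(t)$. If $k\ge k_0+4\ell$, then $E=0$. If $z\le-\ell/2$, then $\phi(z)\ge\ell$, so $b\ge E(k_0,t_0)\ge E$. These two cases cover all $t\le t_0+\ell/(4u)$. In the remaining case $-\ell/2<z<3\ell$ and $k>k_0+\ell/2$. Choose
$$
h=r(z)/8\le\ell/2,\qquad\tau=h/(2u)\in\big[s/(16u),\,\ell/(4u)\big].
$$
Since $\tau$ is bounded below and $t-\tau\ge t_0$, we may assume by induction in time that $E\le b$ at time $t-\tau$. We have $Y(t)\le Y(t-\tau)\le Y(t)+h/2$. Moreover $(\log\phi)'=-1/r$, and $r$ stays between $r(z)/2$ and $2r(z)$ on $[z-2h,z+2h]$. Therefore
\begin{align*}
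E(k+h,t-\tau)&\le\gamma\,\phi(z+h/2)^{d+1}\le e^{-1/32}\,b(k,t),\\
E(k-h,t-\tau)&\le\gamma\,\phi(z-3h/2)^{d+1}\le2^{d+1}b(k,t)=:\beta .
\end{align*}
As $\phi(z)\le16h$, we have $\beta/h\le C\gamma h^d\le CE(k_0,t_0)/\ell$. So \eqref{three} applies, also on the torus, and gives
$$
E(k,t)\le\big(e^{-1/32}+Cu(1+\gamma^{1/d})\big)\,b(k,t)\le b(k,t)
$$
if $c_0$ is small.

\emph{Step 4.} For general $L>\ell$, choose $n\ge0$ with $4^n\ell<L\le4^{n+1}\ell$. Apply Step 3 with $4^n\ell,4^{n-1}\ell,\dots,\ell$ in place of $\ell$, and add the times.\qed

Suppose now that $N_1(0)<\infty$, which is automatic on the torus. Then $\theta\in L^1\cap L^2$, so the gradient $F=\mu v+\theta\e$ is in $L^2$ and is orthogonal to $v$. Integrating \eqref{trans} and its reflection in $k$, we find
\begin{equation}\label{energy}
\cE'=-\cD,\qquad\cD:=\int_\R D(k)\,dk=-\int\theta v_y\,dX=\int\mu|v|^2dX .
\end{equation}
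For an interface that is not a graph we define $f=\int_\R\theta\,dy$. We also put $w=\int_\R y\,\theta\,dy$. Then $|f|\le M$, $f^2/2\le w\le M^2$ and $\int w\,dx=\cE$. For each $x$ and each $z\in\R$,
\begin{equation}\label{column}
\int_\R|k-z|\,\big|\chi(x,k)-\one_{\{k<z\}}\big|\,dk=w(x)-zf(x)+z^2/2 ,
\end{equation}
because the integrand equals $(k-z)(\chi-\one_{\{k<z\}})$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\Omega)$.

\begin{lemma}\label{coer}
If $N_1(0)<\infty$, then for almost every $t$ and every $\eta>0$ with $\eta\ge2M(t)$,
$$
2\cE-\langle f,P_\eta*f\rangle\le(\eta+M)\,\cD+C\,(M\cE\cD)^{1/2}.
$$
\end{lemma}
Proof: We may assume $M>0$. By \eqref{sigma}, $\sigma$ is supported in $|y|\le M$, so only $|k|,|y|\le M$ contribute to \eqref{D}. There $P_{|y-k|}\ge|y-k|P_\eta/\eta$, since $P_h/h$ decreases in $h$. Integrating \eqref{D} in $k$ and using \eqref{column},
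\begin{equation}\label{lower}
\eta\,\cD\ge\int\big(P_\eta*w-y\,P_\eta*f+y^2/2\big)\,d\sigma ,
\end{equation}
where the integrand is nonnegative. By \eqref{S} and its reflection,
$$
\frac12\int y^2\,d\sigma=\cE-A\int kD(k)\,dk\ge\cE-M\cD .
$$
For the other two terms, let $\tilde y$ be a smooth function of $y$ that equals $y$ on $[-M,M]$, is locally constant outside $[-2M,2M]$, and has $|\tilde y'|\le1$. Put
$$
\Psi=\zeta_\eta(y)\,\big(P_\eta*w-\tilde y\,P_\eta*f\big),
$$
with $\zeta_\eta=1$ on $[-\eta,\eta]$. Since $\|w\|_{L^2}^2\le M^2\cE$ and $\|f\|_{L^2}^2\le2\cE$,
$$
\|\nabla\Psi\|_{L^2}^2\le C\eta^{-1}\big(\|w\|_{L^2}^2+M^2\|f\|_{L^2}^2\big)+CM\|f\|_{L^2}^2\le CM\cE .
$$
Insert a cutoff $\zeta_R(x)$ in \eqref{lower} if $\Omega=\R^d$, apply \eqref{test}, and let $R\to\infty$. The contribution of $\Psi$ is
$$
\cE-\langle f,P_\eta*f\rangle+\int\mu v\cdot\nabla\Psi\,dX .
$$
As $\mu\le1$, the last integral is at most $\cD^{1/2}\|\nabla\Psi\|_{L^2}$ in absolute value.\qed

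We begin with the periodic case.

\begin{thm}\label{per}
Let $\Omega=\T^d$ and $A\in[-1,1]$. A stable weak solution with $M_0<\infty$ and $\int\theta(X,0)\,dX=0$ satisfies
$$
M(t)\le C\,M_0\,e^{CM_0-t},\qquad0\le t<T .
$$
\end{thm}
Proof: The mean $\int v_y\,dx$ is independent of $y$ and square integrable, so it vanishes. Testing the transport equation with $\zeta_R(y)$, $R>M_0$, shows that $f$ keeps mean zero. Hence $\langle f,P_\eta*f\rangle\le2e^{-\eta}\cE$, and Lemma \ref{coer} gives
\begin{equation}\label{gap}
2(1-e^{-\eta})\,\cE\le(\eta+M)\cD+C(M\cE\cD)^{1/2}.
\end{equation}

First take $\eta=1+2M$, which yields $\cE\le C(1+M)\cD$. If $M\le L$ at some time, then $\cE\le CL^2$ at that time. By \eqref{energy}, after a further time $C(1+L)$ we have $E(L/4)\le4\cE/L\le cL/4$. Lemma \ref{height} with $k_0=\ell=L/4$, and its reflection, give $M\le L/2$ after another time $C(1+L)$. Thus $M(t)\le2^{-n}M_0$ for $t\ge C(M_0+n)$. It follows that there is $t_1=C(1+M_0)$ such that
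$$
M(t)\le\tfrac18e^{-c(t-t_1)}\qquad\text{for }t\ge t_1 .
$$

For these times take $\eta=M^{1/4}$ in \eqref{gap}; if $M=0$ there is nothing to prove. We obtain
$$
(2-\eta)\cE\le(1+\eta^3)\cD+C\eta(\cE\cD)^{1/2},
$$
and therefore $\cD\ge(2-CM^{1/4})\cE$. The integral of $M^{1/4}$ from $t_1$ on is at most $C$, so $\cE(t)\le CM_0^2e^{-2(t-t_1)}$ for $t\ge t_1$.

Finally apply Lemma \ref{height} and its reflection at a time $t\ge t_1$, with $L=1$ and $k_0=\ell=C_1\cE(t)^{1/2}$. Here $E(k_0,t)\le\cE(t)/k_0=\ell/C_1^2\le c\ell$ if $C_1$ is large. We get $M(t+C)\le2C_1\cE(t)^{1/2}$, which proves the theorem for times after $t_1+C$. Earlier times are covered by Theorem \ref{max}.\qed

In the whole space the decay is algebraic.

\begin{thm}\label{whole}
Let $\Omega=\R^d$ and $A\in[-1,1]$. A stable weak solution with $M_0<\infty$ satisfies, for $1\le q<\infty$,
\begin{equation}\label{smooth}
M(t)\le C\,N_q(0)\,t^{-d/q},\qquad CM_0\le t<T .
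\end{equation}
If moreover $T=\infty$, $N_1(0)<\infty$ and $m=\int\theta(X,0)\,dX$, then
\begin{equation}\label{exact}
\lim_{t\to\infty}t^dM(t)=c_d\,|m| .
\end{equation}
\end{thm}
Proof: We have $E(\ell,0)\le\ell^{1-q}N_q(0)^q$. Lemma \ref{height} with $k_0=\ell$ and $L=M_0$, and its reflection, give $M(t)\le2\ell$ as soon as $t\ge C_1(M_0+(N_q(0)/\ell)^{q/d})$. For $t\ge2C_1M_0$ choose $\ell=N_q(0)(2C_1/t)^{d/q}$. This proves \eqref{smooth}.

In the rest of the proof $C$ may depend on the initial data. By \eqref{smooth} and $\cE\le MN_1$, both $M$ and $\cE$ are at most $Ct^{-d}$ for large $t$.

\emph{Comparison with the linear flow.} Fix $x_0$, $t$ and $\eta>0$. For $0\le s\le t$ let
$$
\Phi(X,s)=P_{|y|+\eta+t-s}(x-x_0),\qquad Z=-\sgn(y)\nabla\Phi .
$$
The vertical component of $Z$ is $\partial_s\Phi$, which is continuous across $y=0$. So $Z$ is a divergence-free field in $L^2$, and $\int F\cdot Z=0$. Put $I=\int_{y<0}v\cdot\nabla\Phi=-\int_{y>0}v\cdot\nabla\Phi$. Since $\mu-A\theta$ equals $\mu_1$ for $y>0$ and $\mu_2$ for $y<0$, the orthogonality reads
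$$
I-A\int\theta\sgn(y)\,v\cdot\nabla\Phi+\int\theta\,\partial_s\Phi=0 .
$$
On the set where $\theta\neq0$ we have $1+A\sgn y=2\mu$. The transport equation therefore gives
$$
\frac d{ds}\int\theta\,\Phi=\int\theta\,\partial_s\Phi+I+\int\theta\,v\cdot\nabla\Phi=2\int\theta\,\mu v\cdot\nabla\Phi .
$$
The right side is bounded by $C\eta^{-d-1}(N_1\cD)^{1/2}$, and $\int_0^t\cD\le\cE(0)$. Replacing $|y|$ by $0$ in $\int\theta\Phi$ costs at most $C\eta^{-d-1}\cE$. Hence
$$
\|P_\eta*f(t)-P_{t+\eta}*f(0)\|_{L^\infty}\le C\eta^{-d-1}(1+t^{1/2}).
$$
Also $s^d\|P_s*f(0)\|_{L^\infty}\to c_d|m|$ as $s\to\infty$. Thus
\begin{equation}\label{lin}
(t+\eta)^d\,\|P_\eta*f(t)\|_{L^\infty}\to c_d|m|
\end{equation}
as $t\to\infty$ with $\eta/t$ in a compact subset of $(0,\infty)$. Since $|f|\le M$ and $\eta/t$ can be taken arbitrarily small, $\liminf t^dM(t)\ge c_d|m|$.

\emph{The upper bound.} Fix $\delta\in(0,1)$, put $\ep=\delta^{d+2}$, and let $t$ be large depending on $\delta$. By \eqref{energy} there is $t'\in[t,(1+\ep)t]$ at which Lemma \ref{coer} holds and $\cD(t')\le Ct^{-d-1}/\ep$. Take $\eta=\ep^2t$ and $g=P_\eta*f(t')$. By \eqref{column}, the inequality $\|g\|_{L^2}^2\le\langle f,g\rangle$ and Lemma \ref{coer}, at time $t'$ we have
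$$
\int|y-g(x)|\,\big|\chi-\one_{\{y<g(x)\}}\big|\,dX=\cE-\langle f,g\rangle+\tfrac12\|g\|_{L^2}^2\le\cE-\tfrac12\langle f,g\rangle\le C\ep\,t^{-d}.
$$
By \eqref{lin}, $\|g\|_{L^\infty}\le(c_d|m|+\delta)t^{-d}$. So $E(k_0,t')\le C\ep/\delta$ for $k_0=(c_d|m|+2\delta)t^{-d}$. Apply Lemma \ref{height} with $\ell=\delta t^{-d}$ and $L=Ct^{-d}$. The time it requires is at most $C(t^{-d}+(\ep/\delta^2)^{1/d}t)\le C\delta t$. Together with the reflected argument this gives
$$
M\big((1+C\delta)t\big)\le(c_d|m|+3\delta)\,t^{-d},
$$
with $C$ independent of $\delta$. Letting $t\to\infty$ and then $\delta\to0$ proves \eqref{exact}.\qed

The delay of order $M_0$ in these two theorems reflects a limit on the speed of the interface: for a stable graph with $A>0$ we have $\partial_tf\ge-1/A$, so $M_+(t)\ge M_+(0)-t/A$.

\section{Initial data with small slope}

We now drop the Rayleigh--Taylor condition and take $\Omega=\T$.

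\begin{thm}\label{fail}
Let $0<|A|<1$ and $\ep>0$. There is a periodic graph solution $f$, real analytic in $x$ and defined on an interval $[0,T]$ with $T>0$, such that $\|\partial_xf_0\|_{L^\infty}\le\ep$ and
$$
\|f\|_{L^\infty}(t)\ge\|f_0\|_{L^\infty}+t/\ep,\qquad0\le t\le T .
$$
\end{thm}

This is also a solution on $\T^d$, depending on $x_1$ only. Smooth graphs are always stable when $A\in\{-1,0,1\}$, so Theorems \ref{max} and \ref{fail} give the equivalence stated in the introduction.

By \eqref{refl} we may assume $0<A<1$. The initial interface will be flat except for a sequence of ever smaller dips that approach one point from the left. Each dip amplifies the tangential flow at that point and deflects part of it upwards.

As in \cite{SCH}, gravity can be traded for a flow at infinity. The field $V=Av+\e$ satisfies
\begin{equation}\label{V}
\di V=0,\qquad\curl(\mu V)=0,
\end{equation}
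and $V\cdot(-\partial_xf,1)=1+A\partial_tf$ on the interface. Suppose that the interface coincides with $y=0$ near the origin. If $\psi$ is a local stream function of $V$, then $\mu_1\psi(x,y)+\mu_2\psi(x,-y)$ and $\psi(x,y)-\psi(x,-y)$ extend harmonically from $y>0$ across $y=0$. Hence $V$ is smooth up to the interface from both sides. The continuous quantities $V_y$ and $2\mu V_x$ define at the origin a \emph{state}
$$
s=(J,\tau)=(V_y,\,2\mu V_x)(0,0),
$$
which is bounded by the $L^2$ norm of $V$ on a small disc. For a periodic interface $f$ that vanishes near $0$ we write $s(f)$ for this state. Then $s(0)=(1,0)$, and the interface moves at $x=0$ with velocity $(J-1)/A$.

For the flat interface in $\R^2$, the piecewise constant solution of \eqref{V} with state $s$ is $V^s=(\tau/(2\mu),J)$. Let $g\le0$ be smooth, not identically zero, and supported in $[-2,-1]$. By the Lax--Milgram lemma, applied to the stream function, the system \eqref{V} in $\R^2$ with interface $y=g(x)$ has a unique solution $W\in V^s+L^2(\R^2)$. Its state is $\mathsf T_gs$, for a $2\times2$ matrix $\mathsf T_g$.

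\begin{lemma}\label{insert}
Let $f$ be smooth, periodic and zero near $0$. Let $f_\delta$ be the periodic function equal to $f+\delta g(\cdot/\delta)$ on $[-\pi,\pi]$. Then $s(f_\delta)\to\mathsf T_g\,s(f)$ as $\delta\to0$.
\end{lemma}
Proof: Let $V,\mu$ and $V_\delta,\mu_\delta$ correspond to $f$ and $f_\delta$. The $L^2$ fields $V_\delta-V$ and $\mu_\delta V_\delta-\mu V$ are divergence-free and curl-free respectively, hence orthogonal. Thus
$$
\int\mu_\delta|V_\delta-V|^2=\int(\mu-\mu_\delta)V\cdot(V_\delta-V).
$$
The function $\mu-\mu_\delta$ is supported in a set of area $O(\delta^2)$ on which $V$ is bounded. So $\|V_\delta-V\|_{L^2}\le C\delta$, and $(V_\delta-V)(\delta\,\cdot)$ is bounded in $L^2(\{|x|<\pi/\delta\})$. Also $V(\delta\,\cdot)\to V^{s(f)}$ in $L^2_{loc}$. Every weak $L^2_{loc}$ limit of $V_\delta(\delta\,\cdot)$ therefore lies in $V^{s(f)}+L^2(\R^2)$ and solves \eqref{V} with interface $g$. It must be $W$. The state is a bounded linear functional on the $L^2$ solutions in the unit disc, so the states converge.\qed

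\begin{lemma}\label{matrix}
Let $\lambda=\frac1\pi\int|g|\,x^{-2}dx$ and $\nu=\frac1\pi\int g^2|x|^{-3}dx$. As $\alpha\to0^+$,
$$
\mathsf T_{\alpha g}=\begin{pmatrix}1-\alpha A\lambda+O(\alpha^2)&\alpha^2A\nu+O(\alpha^3)\\[2pt]
\alpha^2A(1-A^2)\nu+O(\alpha^3)&1+\alpha A\lambda+O(\alpha^2)\end{pmatrix}.
$$
\end{lemma}
Proof: Let $W$ correspond to the interface $\alpha g$, and let $\omega=W\cdot(-\alpha g',1)$ on the interface. Elliptic regularity gives $\omega-J\in H^1(\R)$. We have $\di(\mu W)=-A\omega\,\delta(y-\alpha g)$. With $X'=(x',\alpha g(x'))$ it follows that
\begin{equation}\label{layer}
2\mu W(X)=(\tau,J)-\frac A\pi\,PV\!\int_\R\frac{X-X'}{|X-X'|^2}\,\omega(x')\,dx' .
\end{equation}
Indeed, both sides are bounded, have the same divergence and curl, and tend to $(\tau,2\mu_1J)$ as $y\to+\infty$. Averaging the normal components of \eqref{layer} from the two sides of the interface gives
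\begin{equation}\label{ie}
\omega+AK\omega=J-\alpha\tau g',
\end{equation}
where
$$
K\omega(x)=-\frac1\pi\,PV\!\int_\R\frac{\alpha\,\partial_xQ}{1+\alpha^2Q^2}\,\omega(x')\,dx',\qquad Q=\frac{g(x)-g(x')}{x-x'} .
$$
The function $Q$ is smooth and vanishes unless $x$ or $x'$ lies in $[-2,-1]$. It is $O(\langle x-x'\rangle^{-1})$, together with its derivatives. Hence $K=\alpha K_1+O(\alpha^3)$ as an operator from $\R+L^2$ to $H^1$, where
$$
K_1\omega=\la(g\omega)-(g\cH\omega)' .
$$
Here $\cH$ is the Hilbert transform, with $\cH1=0$, $\cH\partial_x=\la$ and $\cH\la=-\partial_x$. Solving \eqref{ie} by a Neumann series, we get in $H^1$
$$
\omega-J=-\alpha h+\alpha^2AK_1h+O(\alpha^3),\qquad h=AJ\la g+\tau g' .
$$

The state of $W$ is $(\omega(0),\tilde\tau)$. Expanding the first component of \eqref{layer} at the origin,
$$
\tilde\tau=\tau-A\,\cH\omega(0)+\alpha^2AJ\nu+O(\alpha^3).
$$
Since $g$ vanishes near $0$,
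$$
K_1h(0)=\la(gh)(0),\qquad\cH K_1h(0)=-\la(g\cH h)(0),
$$
and also
$$
\la g(0)=\lambda,\qquad\la(gg')(0)=-\frac1\pi\int\frac{gg'}{x^2}\,dx=\nu .
$$
For $s=(1,0)$ we have $h=A\la g$ and $\cH h=-Ag'$. So $\omega(0)=1-\alpha A\lambda+O(\alpha^2)$ and $\cH\omega(0)=\alpha^2A^2\nu+O(\alpha^3)$. For $s=(0,1)$ we have $h=g'$ and $\cH h=\la g$. So $\omega(0)=\alpha^2A\nu+O(\alpha^3)$ and $\cH\omega(0)=-\alpha\lambda+O(\alpha^2)$. These give the two columns.\qed

To produce an actual solution we use the following result of Matioc \cite[Sections 2, 3 and 5]{Ma}. For $|A|<1$ the periodic graph problem is equivalent to an equation $\partial_tf=\cN(f)$, where $\cN:H^2(\T)\to H^1(\T)$ is real analytic. No sign condition is involved. The Cauchy--Kowalevski method, used for $A=0$ in \cite{CCFGL}, then applies.

\begin{lemma}\label{CK}
If $|A|<1$ and $f_0$ is a real trigonometric polynomial, then $\partial_tf=\cN(f)$ has a local solution with $f(0)=f_0$, which is $C^1$ in time with values in a space of analytic functions.
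\end{lemma}
Proof: The map $\cN$ has a bounded, Lipschitz, holomorphic extension to a ball around $f_0$ in the complex space $H^2$. Consider the spaces of real periodic functions with norms
$$
\|u\|_r^2=\sum_n\langle n\rangle^4e^{2r|n|}|\hat u(n)|^2 .
$$
If $r_0$ and $R$ are small, $0<r\le r_0$ and $\|u\|_r<R$, then the translates of $f=f_0+u$ by $z\in\mathbb C$, $|z|\le r$, lie in that ball. The $n$-th Fourier coefficient of $\cN(f(\cdot+z))$ is holomorphic for $|z|<r$ and continuous for $|z|\le r$. For real $z$ it equals $e^{inz}\widehat{\cN(f)}(n)$, by translation invariance, and so this holds also for $z=\pm ir$. Since $\langle n\rangle e^{-(r-r')|n|}\le C/(r-r')$, we obtain, for $r'<r$ and $\|u_j\|_r<R$,
$$
\|\cN(f_0+u_1)-\cN(f_0+u_2)\|_{r'}\le\frac{C\|u_1-u_2\|_r}{r-r'},\qquad\|\cN(f_0)\|_{r'}\le\frac C{r_0-r'} .
$$
These are the hypotheses of the Nirenberg--Nishida theorem \cite{Ni}. It gives a solution of $\partial_tu=\cN(f_0+u)$, $u(0)=0$, which is $C^1$ on some $[0,T]$ for the norm $\|\cdot\|_{r_0/2}$.\qed

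Proof of Theorem \ref{fail}: By Lemma \ref{matrix} we can fix $\alpha>0$ so small that $\|\alpha g'\|_{L^\infty}\le\ep/2$, all entries of $\mathsf T=\mathsf T_{\alpha g}$ are positive, and $\mathsf T_{22}>1$. This is where $0<A<1$ is used.

Consider the smooth periodic functions $f\le0$ that vanish near $0$ and have $\|f'\|_{L^\infty}\le\ep/2$. Inserting a sufficiently small copy of $\alpha g$ preserves this class, because the supports are disjoint. By Lemma \ref{insert}, the closure of the set of their states is invariant under $\mathsf T$. It contains $(1,0)$, and hence all the states $(J_n,\tau_n)=\mathsf T^n(1,0)$. By positivity,
$$
J_{n+1}\ge\mathsf T_{12}\,\mathsf T_{22}^{\,n-1}\,\mathsf T_{21}\to\infty .
$$
So some $f$ in the class has $\cN(f)(0)=(J-1)/A>2/\ep$.

For small $\delta>0$ the function $f-\delta(1-\cos x)$ attains its maximum only at $0$. Approximate it in $C^2$ by a trigonometric polynomial $f_0$. By the continuity of $\cN$ we can arrange that $\|f_0'\|_{L^\infty}\le\ep$ and that $\cN(f_0)(x_0)>1/\ep$ at a maximum point $x_0$ of $f_0$. Adding a constant does not change $\cN$, so we may assume $f_0\ge0$. The solution given by Lemma \ref{CK} then satisfies
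$$
\|f\|_{L^\infty}(t)\ge f(x_0,t)\ge\|f_0\|_{L^\infty}+t/\ep
$$
for small $t\ge0$.\qed

By Theorem \ref{max}, these data violate \eqref{RT} somewhere. We do not know whether a smooth solution that starts in the stable regime, and later leaves it, can exceed its initial height.

\end{document}
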